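# Null controllability of hyperbolic balance laws by gluing along a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yu proved local one-sided boundary null controllability of entropy solutions for systems of balance laws whose negative characteristic fields are linearly degenerate. We give a short proof that uses no uniqueness or stability theory. The controlled solution is obtained by gluing two solutions of half-line problems along a straight line. The control time is the same as theirs, and the source term need not be small.

## 1. Introduction

### The theorem

Consider the $n\times n$ system

$$
H(u)_t+F(u)_x=G(u)\qquad\text{in }\Omega=(0,T)\times(0,L). \tag{1}
$$

The maps $H,F$ are smooth on a ball $U$ centred at $0$, and $DH$ is invertible. We take $U$ small enough that $H$ is injective, and assume the following.

- **(A1)** The matrix $(DH)^{-1}DF$ has real eigenvalues $\lambda_1<\dots<\lambda_m<0<\lambda_{m+1}<\dots<\lambda_n$, with eigenvectors $r_i$. Each field is genuinely nonlinear or linearly degenerate.
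- **(A2)** The source $G$ is Lipschitz, and $G(0)=0$.
- **(A3)** The boundary map $b\in C^1(U;\mathbb R^{n-m})$ satisfies $b(0)=0$ and $\det[Db(0)r_{m+1}(0),\dots,Db(0)r_n(0)]\ne0$.

An *entropy pair* is a $C^1$ pair $(\eta,q)$ on $U$ with $Dq=D\eta\,(DH)^{-1}DF$. It is *convex* if $\eta$ is a locally convex function of the conserved variable $H(u)$. An *entropy solution* is a weak solution of (1) such that, in distributions,

$$
\eta(u)_t+q(u)_x\le D\eta(u)\,DH(u)^{-1}G(u) \tag{2}
$$

for every convex pair. For a function $a$ of one variable, put $\|a\|=\|a\|_{L^\infty}+\operatorname{TV}(a)$.

**Theorem 1.** *Assume (A1)–(A3) with $1\le m<n$, and suppose that the fields $1,\dots,m$ are linearly degenerate. Let*

$$
T>L\left(\frac1{|\lambda_m(0)|}+\frac1{\lambda_{m+1}(0)}\right). \tag{3}
$$

*There are $\delta,C>0$ and $T'<T$ such that, whenever $\bar u\in BV(0,L)$ and $\|\bar u\|\le\delta$, system (1) has an entropy solution $u\in BV(\Omega)$ with*

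$$
u(0+,\cdot)=\bar u,\qquad b(u(\cdot,0+))=0,\qquad u=0\ \text{ for }t>T',\qquad \|u(\cdot,L-)\|\le C\|\bar u\|.
$$

*In particular, for any $C^1$ boundary map $b_2$ at $x=L$, the function $g_2=b_2(u(\cdot,L-))$ is a null control, and*

$$
\operatorname{TV}(g_2)+|b_2(\bar u(L-))-g_2(0+)|\le C_{b_2}\big(\operatorname{TV}(\bar u)+|\bar u(0+)|\big).
$$

If the positive fields are linearly degenerate instead, the reflection $x\mapsto L-x$ gives the corresponding result with the control at $x=0$.

### Previous results

Controlling classical solutions by exchanging the roles of $t$ and $x$ goes back to Cirinà [4] and was developed by Li and Rao [10]. Bressan and Coclite [3] showed that exact controllability can fail for small BV entropy solutions. Li and Yu [11] observed that the exchange preserves admissibility when the negative fields are linearly degenerate, and proved null controllability for $G=0$.

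For balance laws, the best result I know is Theorem 1 of Li and Yu [12], and I know of no other proof of it. It gives null controllability under (3), provided that $G\in C^2$ and $\|G\|_{W^{1,\infty}}$ is sufficiently small. The condition $b(0)=0$ is used tacitly there.

Their proof solves forward, takes the trace on $x=0$, and then solves sideways across the whole rectangle. A uniqueness theorem is needed to show that the second solution has the right initial state. This requires two front-tracking schemes, their equivalence under the exchange of variables, an $L^1$ stability functional, and a characterization of the limits as viscosity solutions.

The definition in [12] asks for the entropy inequality for just one convex pair. It writes the right side as $D\eta\,G$ and does not mention $H$ in the convexity assumption. These conventions agree with ours when $H(u)=u$. In general the factor $(DH)^{-1}$ is forced by the chain rule. The meaning of convexity does not affect our proof, which gives (2) for any pair that satisfies the entropy inequality across small Lax shocks.

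### What is new

We keep the forward solution below a slanted line, and solve sideways only above that line. For the sideways equation all $n$ characteristics enter through the line, so the *whole state* can be prescribed on it. The two solutions then have equal traces and can be glued. No part of the final solution is constructed twice, so uniqueness is never needed.

Both pieces come from one existence statement, Proposition 3. It is of classical type, and we prove it in full from Lax's solution of the Riemann problem and Glimm's interaction estimate. No result of [11] or [12] is used. Theorem 1 also improves on [12]: the source need only be Lipschitz, and it may be of any size.

## 2. Preliminaries

Taking $H(u)-H(0)$ as the unknown, we may write the system as

$$
u_t+f(u)_x=g(u),\qquad f(0)=g(0)=0. \tag{4}
$$

The hypotheses are unchanged. Since no eigenvalue vanishes, $f$ is invertible near $0$.

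We use the standard compactness, slicing, trace and Gauss–Green theorems for BV functions [2, Chapter 3]. Boundary values are traces. For the precise representative, these are also the one-sided limits along almost every line normal to the boundary, as required in [12].

A *Lax $i$-shock* is a Rankine–Hugoniot discontinuity with left state $u_l$, right state $u_r$ and speed $c$ such that $\lambda_i(u_l)>c>\lambda_i(u_r)$. Near $0$, such shocks occur only in genuinely nonlinear fields. Call a family $\mathcal F$ of entropy pairs *dissipative* if all Lax shocks with states in some fixed neighbourhood of $0$ satisfy

$$
q(u_r)-q(u_l)\le c\,\big(\eta(u_r)-\eta(u_l)\big)\qquad\text{for all }(\eta,q)\in\mathcal F. \tag{5}
$$

The following computation is due to Lax.

**Lemma 2.** *The convex pairs form a dissipative family.*

*Proof.* Parametrize the Hugoniot curve $S(\sigma)$ through $u_l=S(0)$ so that its speed satisfies $c'(\sigma)>0$. Lax shocks correspond to $\sigma<0$. Differentiating the Rankine–Hugoniot relation gives $(Df(S)-c)S'=c'(S-u_l)$. Hence

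$$
\frac{d}{d\sigma}\Big[q(S)-q(u_l)-c\big(\eta(S)-\eta(u_l)\big)\Big]
=c'\big[\eta(u_l)-\eta(S)-D\eta(S)(u_l-S)\big]\ge0 .
$$

The bracket on the left vanishes at $\sigma=0$, so it is nonpositive for $\sigma<0$. ∎

**Proposition 3.** *Let (4) and $b$ satisfy (A1)–(A3), where now $0\le m<n$. Fix $T>0$, a dissipative family $\mathcal F$, and numbers $\alpha\le0<\beta$ such that every $\lambda_i(0)$ lies in $(\alpha,\beta)$. There are $\delta,C>0$ with the following property.*

*Let $\bar u\in BV(0,\infty)$ have bounded support, let $a\in BV((0,T);\mathbb R^{n-m})$, and suppose $\varepsilon:=\|\bar u\|+\|a\|\le\delta$. Then (4) has a BV weak solution on $(0,T)\times(0,\infty)$ such that:*

1. *$\eta(u)_t+q(u)_x\le D\eta(u)g(u)$ for all $(\eta,q)\in\mathcal F$;*
2. *$u(0+,\cdot)=\bar u$ and $b(u(\cdot,0+))=a$;*
3. *$\|u(t,\cdot)\|+\|u(\cdot,x)\|\le C\varepsilon$ for almost every $t$ and $x$;*
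4. *if $\bar u=0$, then $u=0$ for $x>(\beta-\alpha)t$.*

The proof is in Section 4. By lower semicontinuity, the bounds in item 3 also hold for the one-sided traces on every line $t=\mathrm{const}$ or $x=\mathrm{const}$.

## 3. Proof of Theorem 1

Put $\varepsilon=\|\bar u\|$. Let $\mathcal F$ be the family of convex pairs, or any other dissipative family. By (3) we can choose $\kappa,\beta,\tau_0>0$ with

$$
\kappa>\frac1{|\lambda_m(0)|},\qquad \beta>\kappa+\frac1{\lambda_{m+1}(0)},\qquad T':=\tau_0+\beta L<T. \tag{6}
$$

**Step 1: the forward solution and the line.** Extend $\bar u$ by zero for $x>L$. Proposition 3 with $a=0$ gives a solution $v$ with initial state $\bar u$ and $b(v(\cdot,0+))=0$. By item 3, the total variation of $v$ on $\Omega$ satisfies $|Dv|(\Omega)\le C\varepsilon$.

For $0<\tau<\tau_0$, the segment

$$
\Gamma_\tau:\quad t=\tau+\kappa(L-x),\qquad 0<x<L,
$$

lies in $\Omega$. Let $v_\tau(x)$ be the restriction of $v$ to it. The slicing theorem gives

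$$
\int_0^{\tau_0}\operatorname{TV}(v_\tau)\,d\tau\le|(\partial_x-\kappa\partial_t)v|(\Omega)\le C\varepsilon .
$$

By Fubini's theorem, for almost every $\tau$, almost every point of $\Gamma_\tau$ is a Lebesgue point of $v$. We can therefore fix $\tau$ so that $v_\tau$ is the trace of $v$ on $\Gamma_\tau$ and $\|v_\tau\|\le C\varepsilon$.

**Step 2: the sideways system.** Use $x$ as time, $y=t-\tau-\kappa(L-x)$ as space, and $w=f(u)$ as the unknown. Then $\partial_t$ becomes $\partial_y$ and $\partial_x$ becomes $\partial_x+\kappa\partial_y$. Thus (4) is equivalent to

$$
w_x+\big(f^{-1}(w)+\kappa w\big)_y=g(f^{-1}(w)). \tag{7}
$$

This system has eigenvectors $r_i$ and distinct eigenvalues $\mu_i=\kappa+1/\lambda_i$. By (6),

$$
0<\mu_i(0)<\beta\qquad\text{for all }i.
$$

Since $D_w\mu_i\cdot r_i=-\lambda_i^{-3}D_u\lambda_i\cdot r_i$, each field keeps its type. After reordering the fields, (7) therefore satisfies (A1) and (A2) with no negative eigenvalue.

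For $(\eta,q)\in\mathcal F$ we have $D_wq=D_u\eta$, so $(q,\eta+\kappa q)$ is an entropy pair for (7). Its entropy inequality is

$$
q_x+(\eta+\kappa q)_y\le D_u\eta\; g .
$$

In the coordinates $(t,x)$ this is exactly $\eta_t+q_x\le D\eta\,g$.

We claim that these pairs form a dissipative family for (7). Consider a small Lax shock of (7) in the field $\mu_i$, with speed $\mu$. The field is genuinely nonlinear, so $i>m$. This is the only use of the linear degeneracy hypothesis. Let $u_-$ and $u_+$ be the states at smaller and larger $y$. Then

$$
\mu_i(u_-)>\mu>\mu_i(u_+)>\kappa .
$$

In the coordinates $(t,x)$, the shock is a Rankine–Hugoniot discontinuity for (4) with speed $c=1/(\mu-\kappa)>0$. Its left state is the later state $u_+$, and the inequalities above become $\lambda_i(u_+)>c>\lambda_i(u_-)$. It is thus a Lax shock of (4), and by (5) it satisfies $\eta_t+q_x\le0$ in distributions. Changing coordinates back proves the claim.

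**Step 3: the sideways solution.** Apply Proposition 3 to (7) on $\{0<x<L,\ y>0\}$. Take $\alpha=0$, the identity as boundary map, zero initial data at $x=0$, and boundary data $f(v_\tau)$ at $y=0$. These data have norm at most $C\varepsilon$.

In the original variables we get a BV solution $\tilde v$ of (4) above $\Gamma_\tau$, satisfying the entropy inequalities for $\mathcal F$. Its trace is $v_\tau$ on $\Gamma_\tau$ and $0$ on $x=0$. Its trace on $x=L$ has norm at most $C\varepsilon$. By item 4, it vanishes for

$$
t>\tau+\kappa(L-x)+\beta x .
$$

The right side is at most $\tau+\beta L<T'$.

**Step 4: gluing.** On $\Omega$, let $u=v$ below $\Gamma_\tau$ and $u=\tilde v$ above it. Then $u\in BV(\Omega)$, and its two traces on $\Gamma_\tau$ agree. Hence the measures $u_t+f(u)_x$ and $\eta(u)_t+q(u)_x$ give no mass to $\Gamma_\tau$. The equation and the entropy inequalities hold on each side, so they hold in $\Omega$.

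The initial state is that of $v$, namely $\bar u$. On $x=0$ we have $b(u)=b(v)=0$ below the line and $b(u)=b(0)=0$ above it. By Step 3, $u=0$ for $t>T'$. Finally, $u(\cdot,L-)$ consists of two pieces, each of norm at most $C\varepsilon$. This proves Theorem 1. ∎

## 4. Proof of Proposition 3

We use Glimm's scheme [7], with the source added at each step as in Dafermos and Hsiao [6]. Waves moving towards the boundary receive an extra weight, as is usual for boundary problems [1, 8, 13]. Variation bounds along noncharacteristic curves are also known; see [5].

### 4.1. Riemann problems

We quote two classical facts about $u_t+f(u)_x=0$, valid for states near $0$. See also [14, Chapters 4 and 5].

**Lax's theorem [9].** The Riemann problem $(u_l,u_r)$ has a unique small self-similar solution made of one wave of each family, ordered by speed. Each wave is a Lax shock, a rarefaction or a contact discontinuity. We call this solution a *fan*. Its intermediate states and its vector of signed strengths $\sigma=\Sigma(u_l,u_r)$ are $C^2$ functions of $(u_l,u_r)$. Strengths are negative for shocks and additive along rarefaction curves. With $|\sigma|=\sum_i|\sigma^{(i)}|$, the fan has variation $O(|\sigma|)$, and

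$$
u_r-u_l=\sum_i\sigma^{(i)}r_i(u_l)+O(|\sigma|^2).
$$

**Glimm's estimate [7].** Let $I(\sigma,\tilde\sigma)$ be the sum of $|\sigma^{(i)}\tilde\sigma^{(l)}|$ over the pairs with $i>l$, or with $i=l$ and at least one of the two waves a shock. If $\sigma=\Sigma(u_l,u_*)$ and $\tilde\sigma=\Sigma(u_*,u_r)$, then

$$
|\Sigma(u_l,u_r)-\sigma-\tilde\sigma|\le C\,I(\sigma,\tilde\sigma). \tag{8}
$$

By its definition, $I$ is subadditive in each argument, and $I(\sigma,\tilde\sigma)\le|\sigma||\tilde\sigma|$. Write $\sigma^-$ for the first $m$ components of $\sigma$ and $\sigma^+$ for the others. We need three simple consequences of Lax's theorem.

*Entropy.* Every small fan satisfies $\eta_t+q_x\le0$ for $(\eta,q)\in\mathcal F$. For shocks this is (5). For rarefactions and contacts equality holds, because $dq=\lambda_i\,d\eta$ along integral curves of $r_i$.

*Source.* We can write $\Sigma(u_l,u_r)=N(u_l,u_r)(u_r-u_l)$ with $N$ a $C^1$ matrix. Since $g$ is Lipschitz,

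$$
\big|\Sigma\big(u_l+hg(u_l),\,u_r+hg(u_r)\big)-\Sigma(u_l,u_r)\big|\le Ch|u_r-u_l|. \tag{9}
$$

*Boundary.* For small $a$ and $u$, the equations $b(z)=a$ and $\Sigma^-(z,u)=0$ have a unique small solution $z=Z(a,u)$. The map $Z$ is $C^1$, and $Z(0,0)=0$. This follows from the implicit function theorem: the kernel of $D_z\Sigma^-(0,0)$ is spanned by $r_{m+1}(0),\dots,r_n(0)$, and $Db(0)$ is invertible on that space.

### 4.2. The scheme

Let $h=2^{-\nu}T$, $t_k=kh$ and $x_j=j(\beta-\alpha)h$. Put $a_k=a(t_k+)$. Let $\theta_1,\theta_2,\dots$ be independent and uniformly distributed in $(0,1)$.

At time $t_k$, the approximation $u^h$ has a constant value $u_j$ on each cell $(x_j,x_{j+1})$, $j\ge0$. Initially $u_j=\bar u(x_j+)$. Set $u_{-1}=Z(a_k,u_0)$.

At each node $x_j$, $j\ge0$, place the fan from $u_{j-1}$ to $u_j$. Denote its strength vector by $\sigma_j$ and its value at speed $0$ by $z_j$. Thus $\sigma_0^-=0$ and $z_0=u_{-1}$. While the states remain small, all speeds lie in $(\alpha,\beta)$. The fans then do not meet before $t_{k+1}$, and they define $u^h$ up to that time. The new cell values are

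$$
u_j'=\hat u_j+hg(\hat u_j),\qquad \hat u_j=u^h\big(t_{k+1}-,\ x_j+\theta_{k+1}(\beta-\alpha)h\big),
$$

where we take the right limit at a jump. Primes will always refer to step $k+1$.

Since $g(0)=0$, the support advances by at most one cell per step. In particular $u_j=0$ for large $j$, so all states are $O(V)$, where $V=\sum_j|\sigma_j|$.

### 4.3. One step

Sampling cuts all the fans at one common speed $\xi\ne0$. Write $\sigma_j=s_j+p_j$, where $s_j$ is the piece on the same side of $\xi$ as speed $0$. The piece $s_j$ stays at node $j$, and $p_j$ passes to a neighbouring node. Let $\rho_j$ be the piece that node $j$ receives.

- If $\xi>0$, the pieces $p_j$ contain only positive families and move right. Then $\rho_0=0$. For $j\ge1$ we have $\rho_j=p_{j-1}$, and we put $I_j=I(\rho_j,s_j)$.
- If $\xi<0$, they contain only negative families and move left. Then $p_0=0$ and $\rho_j=p_{j+1}$ for $j\ge0$. For $j\ge1$ we put $I_j=I(s_j,\rho_j)$.

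Define errors $e_j$ by

$$
\sigma_0'=s_0+e_0,\qquad \sigma_j'=s_j+\rho_j+e_j\quad(j\ge1).
$$

Note that $e_0^-=0$. By (8) and (9),

$$
|e_j|\le CI_j+Ch(|s_j|+|\rho_j|)\qquad(j\ge1). \tag{10}
$$

Put $A=|a_{k+1}-a_k|$. We also have

$$
|e_0|\le C(|\rho_0|+hV+A),\qquad |z_j'-z_j|\le C(|\rho_j|+hV+A)\quad(j\ge0). \tag{11}
$$

To see this, note that $s_j$ is itself a fan, with value $z_j$ at speed $0$. For $j\ge1$, its end states differ from those of the new fan by $O(|\rho_j|+hV)$. The value at speed $0$ is the state between the negative and positive families, so it is Lipschitz in the end states. For $j=0$, let $u_*$ be the right state of $s_0$. Then $z_0=Z(a_k,u_*)$, $s_0=\Sigma(z_0,u_*)$ and $|u_0'-u_*|\le C(|\rho_0|+hV)$. Both bounds now follow because $Z$ and $\Sigma$ are Lipschitz.

### 4.4. Variation in space

Put

$$
V^-=\sum_j|\sigma_j^-|,\quad Q=\sum_{j<l}I(\sigma_j,\sigma_l),\quad \mathcal I=\sum_{j\ge1}I_j,\quad E=\sum_j|e_j|,\quad E^-=\sum_j|e_j^-|.
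$$

By (10) and (11), there is a constant $C_0$ with

$$
E\le C_0(\mathcal I+|\rho_0|+hV+A),\qquad E^-\le C_0(\mathcal I+hV). \tag{12}
$$

Moreover,

$$
V'\le V+E,\qquad (V^-)'\le V^--|\rho_0|+E^-,\qquad Q'\le Q-\mathcal I+E(V+E). \tag{13}
$$

The first two bounds follow from the definition of the errors. For the third, list all the pieces $s_j,p_j$ from left to right. Cutting causes no cancellation of strengths, and $I$ vanishes on the two pieces of a single fan. So $Q$ is the sum of $I$ over all pairs of pieces in this order. Regrouping preserves the order and removes the pairs counted in $\mathcal I$. By subadditivity the regrouped potential is at most $Q-\mathcal I$, and adding the errors costs at most $E(V+E)$.

Let $K=3C_0$, $M=(3+K)C_0$ and $\Upsilon=V+KV^-+MQ$. As long as $M(V+E)\le1$, (12) and (13) give

$$
\Upsilon'+E-\Upsilon\le3E+KE^--K|\rho_0|-M\mathcal I\le Mh\Upsilon+KA .
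$$

We now indicate the time step by a subscript. The discrete Gronwall inequality yields

$$
\Upsilon_k+\sum_{l<k}E_l\le e^{MT}\big(\Upsilon_0+K\operatorname{TV}(a)\big)\le C\varepsilon . \tag{14}
$$

Since $\mathcal I\le V^2$ and $|\rho_0|\le V$, (12) and (14) give $V_k+E_k\le C\varepsilon$. For small $\delta$, the states therefore remain small and $M(V_k+E_k)\le1$. By induction, the scheme is defined and (14) holds up to time $T$, for every choice of the $\theta_k$.

### 4.5. Variation in time

Fix a node $J\ge0$. The strength of the waves moving towards it is

$$
P=\sum_{j<J}|\sigma_j^+|+\sum_{j>J}|\sigma_j^-| .
$$

In one step the piece $\rho_J$ leaves this sum, and no piece enters it. Hence $P'\le P-|\rho_J|+E$. By (14), the sum of $|\rho_J|$ over all steps is at most $C\varepsilon$. Writing $z_J^k$ for the value of $z_J$ at step $k$, we obtain from (11)

$$
\sum_k|z_J^{k+1}-z_J^k|\le C\varepsilon,\qquad\text{uniformly in }J. \tag{15}
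$$

### 4.6. Passage to the limit

Let $z^h=z_j^k$ on $(t_k,t_{k+1})\times(x_j,x_{j+1})$. By (14) and (15), its restriction to each line parallel to an axis has norm at most $C\varepsilon$. Also $\|z^h-u^h\|_{L^1}=O(h)$, and the supports are uniformly bounded.

For any choice of the $\theta_k$, BV compactness therefore gives a subsequence along which $u^h\to u$ and $u^h(\cdot,0+)=z^h(\cdot,0+)\to z$ in $L^1$. Item 3 follows by lower semicontinuity on almost every line. Item 4 follows from the growth of the support. Since $b(z_0^k)=a_k$, we have $b(z)=a$.

It remains to choose the $\theta_k$ so that $u$ is a solution. Add to $\mathcal F$ the pairs given by the components of $\pm(u,f(u))$, which satisfy (5) with equality. Normalize all pairs by $\eta(0)=q(0)=0$.

Take $(\eta,q)\in\mathcal F$ and $0\le\phi\in C^1_c([0,T)\times[0,\infty))$. Summing the entropy inequalities of the fans over the time strips gives

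$$
\iint\big(\eta(u^h)\phi_t+q(u^h)\phi_x\big)+\int_{t=0}\eta(u^h)\phi\,dx+\int_{x=0}q(u^h)\phi\,dt+S^h+R^h\ge0 . \tag{16}
$$

Here, with $\hat u^k$ the step function of samples taken at time $t_k$,

$$
\begin{aligned}
S^h&=\sum_{0<t_k<T}\int\big[\eta(\hat u^k+hg(\hat u^k))-\eta(\hat u^k)\big]\phi(t_k,x)\,dx,\\
R^h&=\sum_{0<t_k<T}\int\big[\eta(\hat u^k)-\eta(u^h(t_k-,x))\big]\phi(t_k,x)\,dx .
\end{aligned}
$$

By (14), $\|\hat u^k-u^h(t,\cdot)\|_{L^1}=O(h)$ for $t_{k-1}<t<t_k$. Since $D\eta$ is uniformly continuous near $0$, it follows that $S^h\to\iint D\eta(u)g(u)\phi$ along any subsequence as above.

In $R^h$, replace $\phi(t_k,x)$ by $\phi(t_k,x_j)$ on each cell. This changes each term by $O(h^2)$, so $R^h=\sum_kX_k+O(h)$, where $|X_k|\le Ch$. The variable $X_k$ depends only on $\theta_1,\dots,\theta_k$. Because the sample is uniform in each cell, $X_k$ has mean zero given $\theta_1,\dots,\theta_{k-1}$. The $X_k$ are thus orthogonal, and $\mathbb E|R^h|^2=O(h)$. This is summable over $h=2^{-\nu}T$, so $R^h\to0$ almost surely.

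Choose a countable set of triples $(\eta,q,\phi)$ that is dense, in the $C^1$ norm, among those under consideration. Here the pairs are restricted to a closed ball containing all the states. Fix the $\theta_k$ so that $R^h\to0$ for every triple in this set, and extract a subsequence as above. Passing to the limit in (16) gives

$$
\iint\big(\eta(u)\phi_t+q(u)\phi_x+D\eta(u)g(u)\phi\big)+\int\eta(\bar u)\phi(0,x)\,dx+\int q(z)\phi(t,0)\,dt\ge0 .
$$

By density this holds for all the triples, which proves item 1.

For the components of $\pm(u,f(u))$ it is an equality, so $u$ solves (4). The Gauss–Green formula then gives $u(0+,\cdot)=\bar u$ and $f(u(\cdot,0+))=f(z)$. Since $f$ is injective near $0$, we get $u(\cdot,0+)=z$, and hence $b(u(\cdot,0+))=a$. This proves item 2 and the proposition. ∎
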